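\documentclass[aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Brownian motion: a solvable case of many-state temperature fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian particle is considered in a medium of $N$ interacting cells with fluctuating temperatures. A cell either draws a new temperature from a given distribution or adopts that of another cell. The stationary velocity distribution is obtained exactly for every $N$, every coupling and correlation time, and every temperature distribution with a finite logarithmic moment. Its characteristic function is an $N$-fold contour integral of Selberg type. The time-dependent distribution is found for any finite set of temperature levels. The known solutions for dichotomic, kangaroo and square-root noise are special or limiting cases.
\end{abstract}

\maketitle

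\section{Introduction}

Superstatistics describes a nonequilibrium system by averaging the equilibrium distribution over a random temperature \cite{beck}. This is legitimate when the temperature is much slower than the system. Otherwise the whole history of the temperature matters. The same difficulty arises in models of diffusing diffusivity \cite{chub}.

Few cases have been solved at an arbitrary ratio of the two time scales. {\L}uczka and Zaborek \cite{LZ} found the velocity distribution of a Brownian particle for a two-state temperature, and left many-state and continuous models open. If the temperature is redrawn from a fixed distribution at Poisson times (kangaroo noise), the problem reduces to the mean of a Dirichlet process. Its law is due to Cifarelli and Regazzini \cite{CR}; related diffusion and trapping problems are solved in \cite{GMS}. Lanoisel\'ee et al.\ \cite{lan} treated a square-root diffusion of the temperature and obtained a power of a Bessel function. An equivalent problem in gene expression has been solved for chains with one active state \cite{herb}. For a general finite Markov chain one has differential equations and moment recursions \cite{huang}, but no closed solution.

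Below we solve a family which contains dichotomic and kangaroo noise, and square-root noise as a limit. It has any number $N$ of interacting components and an arbitrary distribution as a parameter. The main result is the stationary characteristic function (\ref{main}). We also obtain the time-dependent solution (\ref{time}), all moments (\ref{mom}), the limit $N\to\infty$ (\ref{FV}) and the velocity tail with its amplitude (\ref{tail}).

Several tools are borrowed. The dynamics of the medium is the Moran model of population genetics \cite{EK}, whose $su(1,1)$ structure is known \cite{car}. For finitely many levels, our evolution equation is of the type of the dynamical equations that accompany the Knizhnik--Zamolodchikov system. Such equations have hypergeometric integral solutions \cite{FMTV}, which have been applied to time-dependent pairing models \cite{yuz}. For two levels, a system of the same form governs the trace of the Jacobi random matrix ensemble \cite{FK}. We integrate by parts in the manner of Aomoto \cite{aom} and nest the contours as in \cite{nest}. To our knowledge, the resulting solution of the temperature problem is new for $N\ge2$ interacting components. So is the extension of the Cifarelli--Regazzini formula which it provides.

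We recall the setting of \cite{LZ}. The velocity of a particle of mass $m$ obeys
\begin{equation}\label{newton}
m\dot v+\gamma v=\sqrt{2\gamma k_BT}\;\xi(t),\qquad
\langle\xi(t)\xi(s)\rangle=\delta(t-s),
\end{equation}
where $\gamma$ is the friction coefficient and $\xi$ is zero-mean Gaussian white noise. At constant $T$ the velocity relaxes, on the time scale $\tau_d=m/\gamma$, to the Maxwell distribution
\begin{equation}
P_M(v;T)=\sqrt{\frac{m}{2\pi k_BT}}\,\exp\left(-\frac{mv^2}{2k_BT}\right).
\end{equation}
We adopt (\ref{newton}) with a random $T=T(t)$ as the model.

In section II the problem is reduced to a functional of the temperature, and section III gives its evolution equation. In section IV this equation is solved for interacting cells. Section V contains the velocity distribution and its limiting cases. In section VI we examine the kurtosis and the tail.

\section{Temperature fluctuations: Characteristic functional}

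From now on time is measured in units of $\tau_d/2$. The medium consists of $N$ cells with temperatures $\mathbf y=(y_1,\dots,y_N)$, $y_i\ge0$. Each cell supplies the friction $\gamma/N$, so that
\begin{equation}
T(t)=H(\mathbf y(t))/N,\qquad H(\mathbf y)=y_1+\dots+y_N .
\end{equation}
We take $\mathbf y(t)$ to be a stationary, reversible Markov jump process with a bounded jump rate. It is independent of $\xi$ and of the initial velocity $v_0$.

For a given temperature history, $v(t)$ is Gaussian with mean $v_0e^{-t/2}$ and variance $(k_B/m)\int_0^te^{-(t-s)}T(s)\,ds$. By reversibility the history may be run backwards. The characteristic function of the velocity is therefore
\begin{equation}\label{Cv}
C_v(\omega,t;v_0)=\exp\left(i\omega v_0e^{-t/2}\right)\Phi(z,t),\qquad
z=\frac{k_B\omega^2}{2mN},
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(z,t)=\left\langle\exp\left[-z\int_0^te^{-s}H(\mathbf y(s))\,ds\right]\right\rangle .
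\end{equation}
In the long time limit,
\begin{equation}\label{Theta}
\Phi(z)\equiv\Phi(z,\infty)=\left\langle e^{-Nz\Theta}\right\rangle,\qquad
\Theta=\int_0^\infty e^{-s}T(s)\,ds .
\end{equation}
Thus $P_{st}(v)=\langle P_M(v;\Theta)\rangle$, and $\Theta$ plays the role of a random effective temperature.

\section{Curtailed characteristic functional}

As in \cite{LZ}, we keep track of the final state of the medium. Define the operator
\begin{equation}
(U_{z,t}f)(\mathbf y)=\left\langle f(\mathbf y(t))
\exp\left[-z\int_0^te^{-s}H(\mathbf y(s))\,ds\right]\,\Big|\,\mathbf y(0)=\mathbf y\right\rangle .
\end{equation}
Its kernel is the curtailed functional. If $\pi$ is the stationary law of $\mathbf y$, then $\Phi(z,t)=\langle U_{z,t}1\rangle_\pi$.

Let $L$ be the backward generator of $\mathbf y(t)$. Suppose that $F(\mathbf y;z)$ is continuously differentiable in $z>0$, is bounded when $z$ stays in a compact subset of $(0,\infty)$, and solves
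\begin{equation}\label{evol}
z\,\partial_zF=(L-zH)F .
\end{equation}
The process
\[
F(\mathbf y(t);ze^{-t})\exp\left[-z\int_0^te^{-s}H(\mathbf y(s))\,ds\right]
\]
then has zero drift and is bounded on finite time intervals. It is a martingale, and consequently
\begin{equation}\label{mart}
F(\cdot\,;z)=U_{z,t}F(\cdot\,;ze^{-t}).
\end{equation}
One solution of (\ref{evol}) with a nonzero constant limit at $z=0$ determines the stationary state. A complete set of solutions determines the time dependence.

\section{Fluctuations of interacting cells}

Let $\rho$ be any probability distribution on $[0,\infty)$ with
\begin{equation}\label{log}
\int\ln(1+y)\,\rho(dy)<\infty .
\end{equation}
At rate $\theta>0$ each cell draws a new temperature from $\rho$. For each ordered pair of cells, the first adopts the temperature of the second at rate $r\ge0$. On functions symmetric in the cells,
\begin{equation}\label{L}
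Lf(\mathbf y)=\sum_{l=1}^N\Big[\theta\int f(\mathbf y^{(l)},y')\,\rho(dy')
+r\sum_{j\ne l}f(\mathbf y^{(l)},y_j)\Big]-Ef(\mathbf y),
\qquad E=N\theta+N(N-1)r,
\end{equation}
where $\mathbf y^{(l)}$ is $\mathbf y$ with $y_l$ removed.

For $N=1$ this is kangaroo noise. If $\rho$ has two levels, with weight $\mu/\theta$ on the upper and $\lambda/\theta$ on the lower one, $T(t)$ has $N+1$ states. The number $k$ of hot cells then rises at rate $(N-k)(\mu+rk)$ and falls at rate $k[\lambda+r(N-k)]$. The model of \cite{LZ} is the case of one cell and two levels.

Let $\pi$ be the P\'olya urn law, in which $y_{n+1}$, given $y_1,\dots,y_n$, has the distribution
\begin{equation}\label{urn}
\frac{\theta\rho+r(\delta_{y_1}+\dots+\delta_{y_n})}{\theta+nr},\qquad n=0,\dots,N-1 .
\end{equation}
This law is exchangeable \cite{BM}. Hence the dynamics redraws each cell, at the constant rate $E/N$, from its conditional law under $\pi$ given the other cells. It follows that $\pi$ is stationary and that the process is reversible.

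If $\rho$ has mean $T_0$, then $LH=\theta(NT_0-H)$. When the variance is finite, the correlation function of $T(t)$ is therefore proportional to $e^{-\theta|t|}$. In terms of the physical correlation time, $\theta=\tau_d/2\tau_c$.

\subsection{Solution of the evolution equation}

We introduce complex variables $x_1,\dots,x_N$ and the weight
\begin{equation}\label{w}
w(\mathbf x;z)=\prod_{j=1}^N\exp\left[x_j-\theta\int\ln(x_j+zy)\,\rho(dy)\right]
\prod_{i<j}(x_j-x_i)^{-2r}.
\end{equation}
Let $\mathcal C_j$ be the counterclockwise boundary of the set of points within distance $j$ of the half-line $(-\infty,0]$. These are nested Hankel contours. We write
\[
\oint=\int_{\mathcal C_1}\frac{dx_1}{2\pi i}\cdots\int_{\mathcal C_N}\frac{dx_N}{2\pi i}.
\]
For $z,y\ge0$ and $i<j$, the numbers $x_j+zy$ and $x_j-x_i$ avoid $(-\infty,0]$ and have modulus at least one. We use principal branches. Then $|w|\le\exp(\sum_j\mathrm{Re}\,x_j)$ and $|zy/(x_j+zy)|\le1+|x_j|$. These bounds justify the differentiations under the integral sign and the integrations by parts below. With (\ref{log}) they also give continuity at $z=0$. Because the contours are nested, all this holds for every $r\ge0$.

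For $0\le n\le N$ define
\begin{equation}
S_n(y_1,\dots,y_n)=\sum_{i_1,\dots,i_n\ {\rm distinct}}\ \prod_{l=1}^n\frac1{x_{i_l}+zy_l},
\qquad I_n=\oint wS_n ,
\end{equation}
with $S_0=1$. These functions are symmetric in the $y_l$.

Fix $n<N$ and $\mathbf y=(y_1,\dots,y_n)$. Let $A_i$ be the sum of those terms of $S_n(\mathbf y)$ which do not contain $x_i$. Counting terms gives
\begin{equation}\label{A1}
\sum_iA_i=(N-n)S_n(\mathbf y),\qquad
\sum_i\frac{A_i}{x_i+zy'}=S_{n+1}(\mathbf y,y').
\end{equation}
In $A_i-A_j$ only the terms containing exactly one of $x_i$, $x_j$ survive. They are paired by exchanging $x_i$ with $x_j$, and
\[
\frac1{x_j+zy_l}-\frac1{x_i+zy_l}=\frac{x_i-x_j}{(x_i+zy_l)(x_j+zy_l)} .
\]
Therefore
\begin{equation}\label{A2}
2\sum_{i\ne j}\frac{A_i}{x_i-x_j}=\sum_{i\ne j}\frac{A_i-A_j}{x_i-x_j}
=\sum_{l=1}^nS_{n+1}(\mathbf y,y_l).
\end{equation}
Now $\oint\sum_i\partial_i(wA_i)=0$, where $\partial_i=\partial/\partial x_i$. We have $\partial_iA_i=0$ and
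\[
\partial_i\ln w=1-\theta\int\frac{\rho(dy')}{x_i+zy'}-2r\sum_{j\ne i}\frac1{x_i-x_j}.
\]
Inserting (\ref{A1}) and (\ref{A2}), we find
\begin{equation}\label{key}
(N-n)I_n(\mathbf y)=\theta\int I_{n+1}(\mathbf y,y')\,\rho(dy')
+r\sum_{l=1}^nI_{n+1}(\mathbf y,y_l).
\end{equation}
This identity has two consequences.

First, $I_N$ solves (\ref{evol}). Indeed, $e^{-\sum x_i}wS_N$ is homogeneous of degree $-(E+N)$ in $(\mathbf x,z)$. Euler's relation reads
\[
z\,\partial_z(wS_N)=\Big(\sum_ix_i-E\Big)wS_N-\sum_i\partial_i(x_iwS_N).
\]
In each term of $S_N$ the $N$ denominators add up to $\sum_ix_i+zH$, so
\[
\Big(\sum_ix_i+zH\Big)S_N(\mathbf y)=\sum_lS_{N-1}(\mathbf y^{(l)}).
\]
We integrate and use (\ref{key}) with $n=N-1$:
\begin{equation}\label{solved}
(z\,\partial_z+zH)I_N=\sum_lI_{N-1}(\mathbf y^{(l)})-EI_N=LI_N .
\end{equation}

Second, the right-hand side of (\ref{key}) is $\theta+nr$ times the average of $I_{n+1}$ over the urn step (\ref{urn}). Iteration from $n=0$ to $N-1$ gives
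\begin{equation}\label{aver}
N!\,I_0(z)=\langle I_N(\mathbf y;z)\rangle_\pi\prod_{n=0}^{N-1}(\theta+nr).
\end{equation}

\subsection{Normalization}

We shall need the constant $Z_N(\theta)=I_0(0)$. Its value is
\begin{equation}\label{Z}
Z_N(\theta)=\oint\prod_je^{x_j}x_j^{-\theta}\prod_{i<j}(x_j-x_i)^{-2r}
=\prod_{n=1}^N\frac{\Gamma(1+r)}{\Gamma(1+nr)\,\Gamma(\theta+(n-1)r)},
\end{equation}
which is positive for all $\theta>0$ and $r\ge0$. This is a contour relative of Selberg's integral \cite{FW}, and we derive it directly.

At $z=0$ we have $I_N=N!\,Z_N(\theta+1)$. By (\ref{aver}), the function
\[
c_N(\theta)=Z_N(\theta)\prod_{n=0}^{N-1}\Gamma(\theta+nr)
\]
has period one. We show that it has a limit as $\theta\to\infty$.

For $\theta>1$ the contours can be opened, starting with the outermost one, into the vertical lines $x_j=\theta+\sqrt\theta\,u_j$, where $u_j=j+is_j$ and $s_j$ is real. This gives
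\[
Z_N(\theta)=\left(e^\theta\theta^{1/2-\theta}\right)^N\theta^{-rN(N-1)/2}
\int\prod_j\frac{ds_j}{2\pi}\,e^{\sqrt\theta u_j}\Big(1+\frac{u_j}{\sqrt\theta}\Big)^{-\theta}
\prod_{i<j}(u_j-u_i)^{-2r}.
\]
The $j$th one-variable factor tends to $e^{u_j^2/2}$. For $\theta\ge\max(2,N^2)$ its modulus is at most
\[
e^{j^2/2}\left(1+\frac{s_j^2}{4\theta}\right)^{-\theta/2}\le\frac{e^{j^2/2}}{1+s_j^2/8}.
\]
The pair factors have modulus at most one, so the integral has a limit by dominated convergence. By Stirling's formula $c_N(\theta)$ has a limit too. Being periodic, it is a constant $c_N$.

At $\theta=1$ the only singularity in $x_1$ inside $\mathcal C_1$ is a simple pole at the origin. Its residue gives $Z_N(1)=Z_{N-1}(1+2r)$, with $Z_0=1$. Hence $c_N=c_{N-1}\Gamma(1+r)/\Gamma(1+Nr)$, which proves (\ref{Z}).

\section{Probability distribution}

We begin with the time dependence, for a distribution $\rho$ with finitely many levels $T_1<\dots<T_d$ and weights $\mu_\alpha/\theta>0$. A symmetric function of $\mathbf y$ depends only on the occupation numbers $\mathbf k=(k_1,\dots,k_d)$, whose sum is $N$. Equation (\ref{evol}) becomes a system of $\binom{N+d-1}{N}$ linear equations, and (\ref{urn}) gives
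\begin{equation}
\pi_{\mathbf k}=\frac{N!}{\prod_{n=0}^{N-1}(\theta+nr)}
\prod_{\alpha=1}^d\frac{\prod_{n=0}^{k_\alpha-1}(\mu_\alpha+nr)}{k_\alpha!}.
\end{equation}

To obtain all solutions, we tilt the branch cuts so that they do not overlap. Put $\eta=e^{-i\pi/4}$ and take all arguments in (\ref{w}) in the interval $(-5\pi/4,3\pi/4)$. Let $\mathbf n$ be a second set of occupation numbers. Split the variables into consecutive groups of sizes $n_1,\dots,n_d$, and let the $j$th variable of group $\alpha$ run over $-zT_\alpha+\epsilon\eta\,\mathcal C_j$. Here $\epsilon>0$ is so small that different groups lie in disjoint parallel strips, each containing only its own point $-zT_\alpha$. Denote this integral by $\oint_{\mathbf n}$ and define the square matrix
\begin{equation}\label{W}
W_{\mathbf k\mathbf n}(z)=\oint_{\mathbf n}w\,S_N(\mathbf k).
\end{equation}
It does not depend on $\epsilon$, and the contours can be held fixed under small changes of $z$. The derivation of (\ref{solved}) used only pointwise identities and the absence of boundary terms. Hence every column of $W$ solves (\ref{evol}).

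To see that the columns are independent, let $z\to\infty$ with $\epsilon=1$, and write $x_i=-zT_\alpha+u_i$ in group $\alpha$. Some factors of $w$ connect a group with another group or another level. After a power of $z$ is removed, each of these is bounded and tends to a nonzero constant. In $S_N$ the factor $(x_i+zy_l)^{-1}$ equals $1/u_i$ if $y_l=T_\alpha$, and is $O(1/z)$ otherwise. Dominated convergence gives
\begin{equation}\label{Was}
W_{\mathbf k\mathbf n}(z)=B_{\mathbf n}(z)
\Big[\delta_{\mathbf k\mathbf n}\prod_\alpha n_\alpha!\,Z_{n_\alpha}(\mu_\alpha+1)+o(1)\Big],
\end{equation}
where $B_{\mathbf n}(z)$ is the product of a nonzero constant, a power of $z$ and $\exp(-z\sum_\alpha n_\alpha T_\alpha)$. The tilt does not change (\ref{Z}), since the integral over the contours $\eta\,\mathcal C_j$ is analytic for $\mathrm{Re}\,\eta>0$ and constant for $\eta>0$.

By (\ref{Z}) and (\ref{Was}), $\det W\ne0$ for large $z$. The columns solve a linear system which is regular for $z>0$, so $\det W\ne0$ for all $z>0$. Equation (\ref{mart}) now gives $U_{z,t}=W(z)W(ze^{-t})^{-1}$ on symmetric functions, and therefore
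\begin{equation}\label{time}
\Phi(z,t)=\sum_{\mathbf k,\mathbf k'}\pi_{\mathbf k}
\left[W(z)\,W(ze^{-t})^{-1}\right]_{\mathbf k\mathbf k'} .
\end{equation}
For $T_1>0$ and $t>0$, the transition density of the velocity is
\begin{equation}
p(v,t|v_0,0)=\frac1\pi\int_0^\infty d\omega\,
\cos\left[\omega\left(v-v_0e^{-t/2}\right)\right]\Phi\left(\frac{k_B\omega^2}{2mN},t\right).
\end{equation}
For $N=1$ and $d=2$, $W$ is a $2\times2$ matrix of confluent hypergeometric functions, as in \cite{LZ}.

\subsection{Stationary distribution}

We return to an arbitrary $\rho$ obeying (\ref{log}), and to the contours $\mathcal C_j$. Put $F=I_N$ in (\ref{mart}) and average over $\pi$:
\[
\langle I_N(\mathbf y;z)\rangle_\pi=\left\langle I_N(\mathbf y(t);ze^{-t})
\exp\left[-z\int_0^te^{-s}H(\mathbf y(s))\,ds\right]\right\rangle .
\]
The function $I_N$ is uniformly bounded and tends, as $z\to0$, to the constant $I_N(0)=N!\,Z_N(\theta+1)$. Replace $I_N$ by this constant on the right. Since $\mathbf y(t)$ has the law $\pi$, the error is at most $\langle|I_N(\mathbf y;ze^{-t})-I_N(0)|\rangle_\pi$, which vanishes as $t\to\infty$. Thus $\langle I_N(\mathbf y;z)\rangle_\pi=I_N(0)\,\Phi(z)$.

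By (\ref{aver}) this means that $\Phi(z)=I_0(z)/Z_N(\theta)$. The stationary characteristic function of the velocity is therefore
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
C_v(\omega)={}&\prod_{n=1}^N\frac{\Gamma(1+nr)\,\Gamma(\theta+(n-1)r)}{\Gamma(1+r)}\\
&\times\oint\ \prod_{i<j}(x_j-x_i)^{-2r}\prod_{j=1}^N
\exp\left[x_j-\theta\int\ln\left(x_j+\frac{k_B\omega^2y}{2mN}\right)\rho(dy)\right].
\end{aligned}\;}
\end{equation}
It holds for all $N\ge1$, $\theta>0$, $r\ge0$ and all $\rho$ obeying (\ref{log}). This includes continuous laws and laws with power tails, such as the inverse gamma law behind Tsallis statistics. The right-hand side is continuous at $\omega=0$, so $\Theta$ is finite almost surely and the stationary state exists. If the temperatures are bounded away from zero, $C_v$ has Gaussian decay and
\begin{equation}
P_{st}(v)=\frac1\pi\int_0^\infty d\omega\,\cos(\omega v)\,C_v(\omega).
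\end{equation}

\subsection{Series representation}

Let $\rho$ have bounded support and moments $M_n$. We expand (\ref{main}) in a form in which $N$ is merely a parameter. Put $g=-r$, and assume at first that $r$ is irrational.

For a partition $\kappa$, let $a_s$ and $l_s$ be the arm and leg lengths of the box $s=(i,j)$. Define
\[
[u]_\kappa=\prod_{s\in\kappa}\big(u+j-1-g(i-1)\big),\qquad
h_\kappa=\prod_{s\in\kappa}(a_s+gl_s+g),\qquad
h'_\kappa=\prod_{s\in\kappa}(a_s+gl_s+1).
\]
Let $P_\kappa$ be the monic Jack function with parameter $1/g$. It is a polynomial in the power sums $p_n$. We use the identities \cite{mac}
\begin{equation}\label{jack}
\exp\Big[g\sum_{n\ge1}\frac{p_n\tilde p_n}{n}\Big]
=\sum_\kappa\frac{h_\kappa}{h'_\kappa}P_\kappa(p)P_\kappa(\tilde p),
\qquad
P_\kappa(1^u)=\frac{[gu]_\kappa}{h_\kappa},
\end{equation}
where $1^u$ means $p_n=u$ for all $n$. They are rational in $g$ and so remain valid for $g=-r$.

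Let $P^\rho_\kappa$ be the value of $P_\kappa$ at $p_n=\theta M_n/g$. For small $z$ the logarithm in (\ref{w}) can be expanded uniformly on the contours. Then (\ref{jack}) gives
\begin{equation}\label{exp}
\Phi(z)=\sum_\kappa(-z)^{|\kappa|}\frac{h_\kappa}{h'_\kappa}P^\rho_\kappa\,
\{P_\kappa(1/\mathbf x)\},
\end{equation}
where terms are grouped by $|\kappa|$, and $\{\cdot\}$ is the normalized integral with the weight $w(\mathbf x;0)$.

To evaluate the braces, let $f$ be a symmetric homogeneous polynomial of degree $n\ge1$ in the $1/x_i$. The relation $\oint\sum_i\partial_i(wx_i^2\partial_if)=0$ reads
\begin{equation}\label{rec}
\{(n\theta+D)f\}=-\Big\{\sum_ix_i^2\partial_if\Big\},\qquad
D=\sum_i\partial_ix_i^2\partial_i+2g\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\partial_i .
\end{equation}
The operator $D$ preserves the finite-dimensional space of such polynomials and does not depend on $\theta$. The polynomial on the right has degree $n-1$. Hence (\ref{rec}) and $\{1\}=1$ determine all averages as rational functions of $\theta$ and $g$.

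The same recursion holds up to degree $n$ for the real domain $x_i=-u_i<0$, if $g>0$ and $\theta<-n$. We may therefore compute the rational functions there, using the Laguerre form of Kadell's integral \cite{kad}. For $c,g>0$ and the weight $\prod_iu_i^{c-1}e^{-u_i}\prod_{i<j}|u_i-u_j|^{2g}$, it states that the mean of $P_\sigma(\mathbf u)$ is $P_\sigma(1^N)\,[c+g(N-1)]_\sigma$.

Let $|\kappa|=n$, with at most $N$ rows. Then $P_\kappa(1/\mathbf u)=(u_1\cdots u_N)^{-n}P_\sigma(\mathbf u)$, where $\sigma_i=n-\kappa_{N+1-i}$. Take $c=1-\theta-n$, and divide the mean of $P_\sigma$ by that of $P_{(n^N)}=(u_1\cdots u_N)^n$. Each box $(i,j)$ of $\kappa$ leaves the factor $-[\theta+j-1-g(i-1)]$ in the denominator. Since $\mathbf x=-\mathbf u$, we obtain
\[
\{P_\kappa(1/\mathbf x)\}=P_\kappa(1^N)/[\theta]_\kappa .
\]
Both sides vanish if $\kappa$ has more than $N$ rows. Values of $\theta>0$ at which (\ref{rec}) is singular are covered by continuity.

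Comparison of (\ref{exp}) with (\ref{Theta}) yields all moments:
\begin{equation}\label{mom}
\langle v^{2n}\rangle=(2n-1)!!\left(\frac{k_B}{m}\right)^n\langle\Theta^n\rangle,
\qquad
\langle\Theta^n\rangle=\frac{n!}{N^n}\sum_{|\kappa|=n}
\frac{[-rN]_\kappa}{[\theta]_\kappa}\,\frac{P^\rho_\kappa}{h'_\kappa}.
\end{equation}
Single terms may have poles at rational $r$. The Taylor coefficients of (\ref{main}) are continuous in $r\ge0$, so these poles cancel in each sum over $|\kappa|=n$. At such $r$ the sum is understood as its limit.

\subsection{Limiting cases}

For $N=1$, Eq.\ (\ref{main}) is the Laplace-transform version of the Cifarelli--Regazzini formula. For $r=0$ it factorizes into $N$ such integrals.

Take two levels $T_0-a$ and $T_0+b$ with mean $T_0$, so that $\lambda=\theta b/(a+b)$. We apply (\ref{mom}) to the cell variables $T_0+b-y_i$, for which $P^\rho_\kappa=(a+b)^{|\kappa|}[\lambda]_\kappa/h_\kappa$. The result is
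\begin{equation}\label{two}
C_v(\omega)=e^{-Nz(T_0+b)}\sum_{n\ge0}\,[z(a+b)]^n\sum_{|\kappa|=n}
\frac{[\lambda]_\kappa}{[\theta]_\kappa}\frac{P_\kappa(1^N)}{h'_\kappa}.
\end{equation}
This series converges for all $z$, because $\Theta$ is bounded. It is the Kummer function of $N$ equal arguments \cite{kan}, continued to the negative Jack parameter $-1/r$. For $N=1$ it is ${}_1F_1(\lambda;\theta;z(a+b))$, and (\ref{two}) is the stationary result of \cite{LZ}.

Now let $N\to\infty$ with $\theta$, $r$ and a bounded $\rho$ fixed. The empirical distribution of the cell temperatures converges, as a process, to the stationary Fleming--Viot diffusion \cite{EK}. The temperature $T(t)$ is its mean and has continuous paths. The functional $\Theta$ is bounded and continuous, so its moments converge. Since $N^{-n}[-rN]_\kappa\to(-r)^n$, we find
\begin{equation}\label{FV}
C_v(\omega)=\sum_{n\ge0}\left(\frac{rk_B\omega^2}{2m}\right)^n
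\sum_{|\kappa|=n}\frac{P^\rho_\kappa}{[\theta]_\kappa h'_\kappa}
\end{equation}
for all $\omega$. The limit also commutes with the passage to rational $r$, because (\ref{mom}) is a polynomial of degree at most $n$ in $1/N$.

For two levels $0$ and $\Delta$ we have $P^\rho_\kappa=\Delta^{|\kappa|}P_\kappa(1^{-\mu/r})$. Equation (\ref{FV}) then solves the problem for a Wright--Fisher temperature, whose generator is
\[
rT(\Delta-T)\,\partial_T^2+(\mu\Delta-\theta T)\,\partial_T .
\]
Square-root noise is its limit $r\to0$ with $s=r\Delta$ and $\nu=\mu/r$ fixed. In this limit $P_\kappa$ becomes the monomial symmetric function, and $[\theta]_\kappa h'_\kappa\to\prod_i(\theta)_{\kappa_i}\kappa_i!$. Term by term, (\ref{FV}) tends to
\[
\left[{}_0F_1\left(\theta;\frac{sk_B\omega^2}{2m}\right)\right]^{-\nu},
\]
which is the Bessel-function solution of \cite{lan}.

\section{Discussion}

We have obtained the velocity distribution for a medium with any number of interacting cells. Neither the one-cell distribution $\rho$ nor the correlation time depends on the coupling $r$, but the velocity distribution does. We show this for the kurtosis and for the tail.

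Let $\rho$ be bounded, with mean $T_0$ and variance $\sigma^2>0$. Equation (\ref{mom}) gives the Maxwell value $\langle v^2\rangle=k_BT_0/m$. Using $P_{(2)}=(p_2+gp_1^2)/(1+g)$ and $P_{(1,1)}=(p_1^2-p_2)/2$, we also get
\begin{equation}\label{kurt}
\frac{\langle v^4\rangle}{3\langle v^2\rangle^2}-1
=\frac{\sigma^2}{T_0^2}\,\frac{r+\theta/N}{(\theta+r)(1+\theta)} .
\end{equation}
This can be checked independently. By (\ref{urn}) the variance of $T$ is $\sigma^2(r+\theta/N)/(\theta+r)$, and the time average in (\ref{Theta}) divides it by $1+\theta$. For $N=1$ and $\sigma^2=ab$, Eq.\ (\ref{kurt}) is the kurtosis found in \cite{LZ}. Independent cells restore the Maxwell distribution as $N\to\infty$, whereas any fixed $r>0$ prevents this.

For the tail, suppose that the largest temperature $T_+$ carries the weight $\mu/\theta\in(0,1)$. Put $\lambda=\theta-\mu$, and assume that
\[
\ln\Delta=\frac\theta\lambda\int_{y<T_+}\ln(T_+-y)\,\rho(dy)
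\]
is finite. For two levels, $\Delta$ is their distance.

We apply (\ref{main}) to the cell variables $T_+-y_i$, whose effective temperature is $Y=T_+-\Theta$. On the contours, $|x+zu|\ge zu/(1+|x|)$ for $u\ge0$. Dominated convergence therefore gives
\[
\lim_{z\to\infty}(z\Delta)^{N\lambda}\left\langle e^{-NzY}\right\rangle
=\frac{Z_N(\mu)}{Z_N(\theta)} .
\]
With $\zeta=mv^2/2k_BT_+^2$ we have
\[
\frac{P_{st}(v)}{P_M(v;T_+)}
=\left\langle(T_+/\Theta)^{1/2}\,e^{-\zeta YT_+/\Theta}\right\rangle .
\]
For large $|v|$, the event $Y>\epsilon T_+$ contributes an amount exponentially small in $\zeta$. On its complement, $1\le T_+/\Theta\le1/(1-\epsilon)$. Since $\epsilon$ is arbitrary, the ratio is asymptotic to $\langle e^{-\zeta Y}\rangle$. By (\ref{Z}),
\begin{equation}\label{tail}
P_{st}(v)\sim P_M(v;T_+)\left(\frac{2Nk_BT_+^2}{m\Delta\,v^2}\right)^{N\lambda}
\prod_{n=0}^{N-1}\frac{\Gamma(\theta+nr)}{\Gamma(\mu+nr)},\qquad|v|\to\infty .
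\end{equation}
The tail is the hottest Maxwellian multiplied by a power of $v$. The exponent does not depend on the coupling, while for $N\ge2$ the amplitude increases with it.

The solution relies on equal coupling between all pairs of cells and on a redrawing rate that does not depend on the temperature. The stationary formula (\ref{main}) is valid for every $\rho$ obeying (\ref{log}). The time-dependent formula (\ref{time}) has been derived only for finitely many levels.

\end{document}
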